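\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Sym}{\mathfrak S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Maximal functions over Kendall spheres]{Uniform estimates for Mallows averages \\ and dimension-free estimates for spherical maximal functions on symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
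We prove that the spherical maximal operator on the symmetric group $\Sym_n$ with the Kendall distance is bounded on $L^p$ for every $p>1$, with a constant independent of $n$. The same constant works for all products of symmetric groups, so the result contains the maximal inequalities of Harrow--Kolla--Schulman and Krause for the Hamming cube. The averages in question do not commute. In place of Fourier multipliers we use a uniform $L^p$ estimate for the derivative of convolution with the Mallows measure, obtained by inserting one letter at a time. A saddle point argument then leads from Mallows averages to spheres.
\end{abstract}

\subjclass[2020]{42B25, 43A15, 05A16, 60G42}
\keywords{Kendall distance, permutahedron, Mallows measure, dimension-free estimates, spherical maximal function}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

The Kendall distance between permutations $x,y\in\Sym_n$ is the least number of exchanges of neighboring entries that turn the word $x(1)\cdots x(n)$ into $y(1)\cdots y(n)$. It is the graph distance on the permutahedron, and it equals $\ell(x^{-1}y)$, where
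\[
\ell(w)\coloneqq|\{(i,j): i<j,\ w(i)>w(j)\}|.
\]
We work with the slightly more general groups
\begin{equation}\label{eq:G}
G=\Sym_{n_1}\times\dots\times\Sym_{n_d},\qquad h\coloneqq\max\{n_1,\dots,n_d\}\ge2.
\end{equation}
Here $G$ consists of the permutations of $n=n_1+\dots+n_d$ letters that preserve consecutive intervals of lengths $n_1,\dots,n_d\ge 1$, called \emph{blocks}. The main case is $d=1$. When all $n_i$ are equal to $2$, we get the Hamming cube.

For $\beta\ge0$ put $q\coloneqq e^{-\beta}$ and $[\kappa]_q\coloneqq1+q+\dots+q^{\kappa-1}$. The Mallows measure \cite{Mal} and the corresponding average are
\[
\mu_\beta(w)\coloneqq\frac{q^{\ell(w)}}{\sum_{v\in G}q^{\ell(v)}},\qquad
\cP_\beta f(x)\coloneqq\sum_{w\in G}\mu_\beta(w)f(xw).
\]
We write $a$ and $\sigma^2$ for the mean and the variance of $\ell$ under $\mu_\beta$, and we set
\[
L\coloneqq[h]_q\approx\min\{h,(1-q)^{-1}\}.
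\]
The triangle inequality bounds the norm of $\partial_\beta\cP_\beta$ by $\sigma$. For $G=\Sym_n$ and $q\ge1/2$ this is of order $L\sqrt n$. Our first result removes the factor $\sqrt n$.

\begin{theorem}\label{T1}
Let $p\in(1,\infty)$. For all groups $G$ as in \eqref{eq:G} and all $\beta\ge0$ we have
\[
\|\partial_\beta\cP_\beta\|_{L^p(G)\to L^p(G)}\lesssim_p L.
\]
\end{theorem}

The operators $\cP_\beta$ do not form a semigroup in general. Nevertheless, Theorem~\ref{T1} leads to a maximal inequality for them.

\begin{theorem}\label{T2}
Let $p\in(1,\infty]$. For all groups $G$ as in \eqref{eq:G} we have
\[
\Big\|\sup_{\beta\ge0}|\cP_\beta f|\Big\|_{L^p(G)}\lesssim_p\|f\|_{L^p(G)}.
\]
\end{theorem}

Our main result concerns spheres. Let $R\coloneqq\sum_i\binom{n_i}2$ be the diameter of $G$. For $r\in\{0,\dots,R\}$ put
\[
\Sigma_r\coloneqq\{w\in G:\ell(w)=r\},\qquad
\cS_rf(x)\coloneqq\frac1{|\Sigma_r|}\sum_{w\in\Sigma_r}f(xw).
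\]

\begin{theorem}\label{T3}
For every $p\in(1,\infty]$ there is a constant $C(p)$ such that for all groups $G$ as in \eqref{eq:G}, in particular for all $\Sym_n$, we have
\[
\Big\|\max_{0\le r\le R}|\cS_rf|\Big\|_{L^p(G)}\le C(p)\|f\|_{L^p(G)},\qquad f\in L^p(G).
\]
\end{theorem}

Averages over balls are convex combinations of the $\cS_r$, so the Hardy--Littlewood maximal operator of the Kendall distance obeys the same bound. Applying the theorem to an indicator function gives the following statement.

\begin{corollary}
Let $p\in(1,\infty)$ and let $F\subseteq\Sym_n$ have $\varepsilon\, n!$ elements. Then there is $x\in\Sym_n$ such that $F$ occupies a fraction at most $C(p)\varepsilon^{1/p}$ of every Kendall sphere centered at $x$.
\end{corollary}

\begin{remark}
The range of $p$ in Theorem~\ref{T3} is optimal. Testing on a point mass shows that the weak type $(1,1)$ constant for $\Sym_n$ is at least $n!/\max_r|\Sigma_r|$. This tends to infinity, because the number of inversions of a uniform permutation is asymptotically normal. We do not treat weak type bounds for balls, nor Coxeter groups of other types.
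\end{remark}

\subsection{Historical background and related results}

The subject goes back to Stein's theorem \cite{St82} that the maximal operator over Euclidean balls has $L^p$ bounds independent of the dimension. Bourgain \cite{Bou}, Carbery \cite{Car} and M\"uller \cite{Mul} treated other convex bodies. The study of the analogous problems on $\ZZ^d$ was begun by Bourgain, Mirek, Stein and Wr\'obel \cite{BMSW}. The full range $p>1$ was reached recently for discrete Euclidean balls by Jin and Su \cite{JS} and by Hormozi, Niksi\'nski and Wr\'obel \cite{HNW}, and for discrete cubes by Mirek, Szarek and Wr\'obel \cite{MSW}.

The results closest to ours concern finite graphs. Harrow, Kolla and Schulman \cite{HKS} proved a dimension-free $L^2$ bound for the spherical maximal operator on the Hamming cube. Krause \cite{Kra} extended it to all $p>1$, and Greenblatt, Kolla and Krause \cite{GKK} covered Cartesian powers of a fixed complete graph. It was conjectured in \cite{HKS} that the powers of any connected graph behave in the same way, but Greenblatt \cite{Gre} showed that for trees with at least three vertices the norms grow exponentially. This leaves the problem of deciding which families of graphs satisfy such an inequality.

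Theorem~\ref{T3} answers this question for the permutahedra, which are not Cartesian powers. We have not found this case stated as a conjecture, and we know of no earlier bound for it beyond the trivial one, $(R+1)^{1/p}\approx n^{2/p}$. The positive results for lattices and graphs listed above all use the Fourier transform on an abelian group. For $\Sym_n$ with $n\ge4$, already $\cS_1$ and $\cS_2$ fail to commute, so there is no common basis of eigenfunctions.

\subsection{Structure of the article and our methodology}

Section~\ref{sec:ins} recalls the classical factorization of $\cP_\beta$ into insertions of single letters (see \cite{Zag} for its use in the group algebra) and collects moment estimates.

Section~\ref{sec:der} contains the main new argument, which proves Theorem~\ref{T1}. On the Hamming cube every factor is a symmetric average, so its derivative is of second order. An insertion moves a letter in one direction only, and the first order terms do not obviously cancel. We show that they are controlled by the energy lost in that insertion together with the smoothness created by the preceding ones. Summing lost energy along a product of noncommuting contractions is an idea familiar from Gao's union bound \cite{Gao}, and the bilinear form of our estimate is in the spirit of \cite{NT}.

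In Section~\ref{sec:mal} we deduce Theorem~\ref{T2}. We compare $\cP_\beta$ with a semigroup, as in \cite{Bou}, and use Carbery's almost orthogonality argument \cite{Car}. The reduction of maximal estimates to $L^p$ bounds for derivatives or differences also underlies \cite{Mul,BMSW,MSW}.

Section~\ref{sec:sph} proves Theorem~\ref{T3}. We apply Cauchy's formula on the circle through the saddle point and split off a short central arc, as is done for lattice points in Euclidean balls in \cite{NW} and in cross-polytopes in \cite{KNW}. The use of this formula for the averaging operators themselves, and the treatment of parity, follow \cite{HNW}. The multiplier estimates of that paper are replaced by a complex version of Theorem~\ref{T1}.

\subsection{Notation}

We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$, and $X\approx Y$ if also $Y\lesssim X$. Subscripts indicate parameters on which $C$ may depend. Inside a proof in which $p$ is fixed, we omit the subscript $p$. No constant depends on $G$ or $\beta$. We put $p'\coloneqq p/(p-1)$.

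Integrals, norms and inner products refer to the uniform probability measure on $G$. We identify $w\in G$ with the operator $(wf)(x)\coloneqq f(xw)$. This respects products, and $w^*=w^{-1}$. Since $\ell(w)=\ell(w^{-1})$, the operator $\cP_\beta$ is self-adjoint.

Let $I$ be the set of those $i$ for which $i$ and $i+1$ lie in the same block, and let $s_i$ be the transposition of $i$ and $i+1$. Finally, we set
\[
\cE(f)\coloneqq\sum_{i\in I}\|(1-s_i)f\|_2^2,\qquad
\tau\coloneqq qL^2,\qquad N\coloneqq\sigma^2/L^2.
\]
The quantity $\tau$ will serve as a time scale, and $N$ as an effective dimension.

\section{Insertions and their moments}\label{sec:ins}

Fix $k\in\{1,\dots,n\}$. Let $\kappa=\kappa_k$ be the number of elements of the block of $k$ that do not exceed $k$, and put
\[
D_0\coloneqq1,\qquad D_j\coloneqq s_{k-j}s_{k-j+1}\cdots s_{k-1},\quad 1\le j<\kappa.
\]
The dependence on $k$ is suppressed. The permutation $D_j$ sends $k$ to $k-j$ and is increasing on $\{1,\dots,k-1\}$. Hence every $w\in G$ that fixes all letters larger than $k$ is uniquely of the form $D_ju$, where $u\in G$ fixes all letters larger than $k-1$, and then $\ell(w)=j+\ell(u)$. For $1\le m<\kappa$ the braid relations give
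\begin{equation}\label{eq:table}
s_{k-m}D_j=
\begin{cases}
D_js_{k-m},& j<m-1,\\
D_m,& j=m-1,\\
D_{m-1},& j=m,\\
D_js_{k-m-1},& j>m.
\end{cases}
\end{equation}

Let $J_1,\dots,J_n$ be independent random variables with
\[
\mathbb P(J_k=j)=\pi_j\coloneqq q^j/L_k,\quad 0\le j<\kappa_k,\qquad L_k\coloneqq[\kappa_k]_q\le L.
\]
Denote their means by $a_k$ and their variances by $\sigma_k^2$. Under $\mu_\beta$ the length is distributed as $J_1+\dots+J_n$, so $a=\sum_ka_k$ and $\sigma^2=\sum_k\sigma_k^2$. Exactly $|I|$ indices $k$ have $\kappa_k\ge2$. Note also that $(1-q)L\le1$.

\begin{lemma}\label{L:mom}
For $\alpha\in(0,1]$, $b\ge0$ and $1\le m<\kappa$ we have
\begin{align}
\sum_{j=0}^{\kappa-1}q^{\alpha j}(j+L_k)^b&\lesssim_{\alpha,b}L_k^{b+1},\label{eq:geo}\\
\sum_{j=m}^{\kappa-1}\pi_j(j+L_k)^b&\lesssim_b q^{(m+1)/2}L_k^b.\label{eq:tail}
\end{align}
If $\kappa\ge2$, then $a_k\approx qL_k$, $\sigma_k^2\approx qL_k^2$ and $\EE|J_k-a_k|^3\lesssim L_k\sigma_k^2$.
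\end{lemma}

\begin{proof}
The first bound follows from $L_k\approx\min\{\kappa,(1-q)^{-1}\}$. It implies the second, because $q^j\le q^{(m+1)/2}q^{(j-1)/2}$ for $j\ge m$. Taking $m=1$ gives $\EE J_k^b\lesssim_b qL_k^b$ for $b\ge1$, and hence the upper bounds for the moments.

For the lower bounds write $\sigma_k^2=\sum_{i<j}\pi_i\pi_j(j-i)^2$. If $L_k\le10$, it suffices to keep the term $(i,j)=(0,1)$, and the term $j=1$ in $a_k$. Otherwise $\pi_j\ge1/(2L_k)$ for all $j\le L_k/2$, which again gives both bounds.
\end{proof}

Summing over $k$ we obtain
\begin{equation}\label{eq:der}
\partial_\beta a=-\sigma^2,\qquad|\partial_\beta\sigma^2|\lesssim L\sigma^2,
\end{equation}
since $-\partial_\beta\sigma_k^2$ is the third central moment of $J_k$. A block of size $M\ge2$ contributes $\approx qM[M]_q^2$ to $\sigma^2$. In particular,
\begin{equation}\label{eq:N}
qh\lesssim N\lesssim q|I|.
\end{equation}
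We have $L\le2$ if $q\le1/2$, and $L\le h\lesssim N$ otherwise. Therefore
\begin{equation}\label{eq:poly}
L^3\lesssim1+\sigma^2,\qquad a\lesssim\sigma^2\lesssim(1+N)^3.
\end{equation}

As $\beta$ runs over $[0,\infty)$, the quantity $\tau$ decreases from $h^2$ to $0$. We cover $[0,\infty)$ by the intervals
\[
\Omega_j\coloneqq\{\beta\ge0:2^j\le\tau\le2^{j+1}\},\qquad j\in\ZZ,\ 2^j\le h^2.
\]

\begin{lemma}\label{L:int}
On $\Omega_j$ each of $q,L,\sigma,N$ varies by a bounded factor, and $|\Omega_j|\lesssim1/L$. If $N_j$ is a value of $N$ on $\Omega_j$, then for every $\varepsilon>0$ we have
\[
\sum_{j:\,N_j\ge1}N_j^{-\varepsilon}\lesssim_\varepsilon1.
\]
\end{lemma}

\begin{proof}
Both $q$ and $L$ decrease with $\beta$, so neither changes by more than a factor $2$ on $\Omega_j$. If $\kappa_k=h$, then $-\partial_\beta\log\tau=1+2a_k\approx1+qL\approx L$. This bounds $|\Omega_j|$, and then \eqref{eq:der} controls $\sigma$ and $N$.

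If $q\le1/2$ on all of $\Omega_j$, then $N_j\approx2^j|I|$, and these terms are dominated by a geometric series. There are $O(\log h)$ other intervals, and for them $N_j\gtrsim h$ by \eqref{eq:N}.
\end{proof}

\section{Uniform derivative estimate -- proof of Theorem~\ref{T1}}\label{sec:der}

For real $\theta$ consider the twisted average
\[
U_{\beta,\theta}\coloneqq\sum_{w\in G}\mu_\beta(w)e^{\ii\theta(\ell(w)-a)}\,w,
\]
so that $U_{\beta,0}=\cP_\beta$. By Section~\ref{sec:ins},
\[
U_{\beta,\theta}=A_n\cdots A_1,\qquad A_k\coloneqq\sum_{j=0}^{\kappa_k-1}\pi_j\zeta_jD_j,\qquad\zeta_j\coloneqq e^{\ii\theta(j-a_k)}.
\]
Each $A_k$ is a contraction on every $L^p(G)$.

\begin{proposition}\label{P:main}
Suppose that either
\begin{enumerate}
\item[(a)] $p\in(2,\infty)$ and $\theta=0$, or
\item[(b)] $p=2$ and $|\theta|L\le1$.
\end{enumerate}
Then $\|\partial_\beta U_{\beta,\theta}\|_{p\to p}\lesssim_pL(1+\theta^2\sigma^2)$.
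\end{proposition}

Since $\partial_\beta\cP_\beta$ is self-adjoint, this implies Theorem~\ref{T1}.

We treat the two cases together. Fix $g$ and $f$ with $\|g\|_p=\|f\|_{p'}=1$. In case (a) we may assume that $f\ge0$. Define
\[
g_0\coloneqq g,\quad g_k\coloneqq A_kg_{k-1},\qquad f_n\coloneqq f,\quad f_{k-1}\coloneqq A_k^*f_k.
\]
Let $F_k\coloneqq f_k^{p'/2}$ in case (a), and $F_k\coloneqq f_k$ in case (b). Put $\gamma\coloneqq2-p'\in[0,1)$. Throughout this section $(\rho,\nu)$ is either of the pairs $(2,\gamma)$ and $(p,0)$. In case (b) both pairs are $(2,0)$, and $f_k^0$ means $1$.

We measure the energy lost in the $k$-th insertion by
\begin{gather*}
\Gamma_k\coloneqq\sum_j\pi_j\varepsilon_j^2,\qquad\varepsilon_j\coloneqq\|D_j^{-1}F_k-F_{k-1}\|_2,\\
V_k\coloneqq\sum_{m=1}^{\kappa-1}\pi_m\int|(D_m-D_{m-1})g_{k-1}|^\rho f_k^\nu.
\end{gather*}

\begin{lemma}\label{L:energy}
We have $\sum_k(\Gamma_k+V_k)\lesssim_p1+\theta^2\sigma^2$.
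\end{lemma}

\begin{proof}
Since $\pi_m\le\pi_{m-1}$, the triangle inequality gives
\begin{equation}\label{eq:V}
V_k\lesssim\sum_j\pi_j\int|D_jg_{k-1}-g_k|^\rho f_k^\nu.
\end{equation}

In case (b) we use the identity
\[
\sum_j\pi_j\|\zeta_jD_jg_{k-1}-g_k\|_2^2=\|g_{k-1}\|_2^2-\|g_k\|_2^2
\]
and the bound $\sum_j\pi_j|\zeta_j-1|^2\le\theta^2\sigma_k^2$. They yield
\[
V_k\lesssim\|g_{k-1}\|_2^2-\|g_k\|_2^2+\theta^2\sigma_k^2.
\]
In the same way $\Gamma_k\lesssim\|f_k\|_2^2-\|f_{k-1}\|_2^2+\theta^2\sigma_k^2$. It remains to sum over $k$.

Consider case (a). For $u,v\ge0$ we have
\[
(u^{p'/2}-v^{p'/2})^2\lesssim u^{p'}-v^{p'}-p'v^{p'-1}(u-v).
\]
Indeed, we may take $v=1$. Then both sides vanish exactly to second order at $u=1$, are positive elsewhere, and grow like $u^{p'}$. We apply this with $u=D_j^{-1}f_k$ and $v=f_{k-1}$. The linear term disappears after averaging in $j$, so $\Gamma_k\lesssim\|f_k\|_{p'}^{p'}-\|f_{k-1}\|_{p'}^{p'}$. These bounds telescope.

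To estimate $V_k$, let $x_0$ be uniform on $G$ and independent of $J_1,\dots,J_n$, and let $x_k\coloneqq x_{k-1}D_{J_k}^{-1}$. Each $x_k$ is uniform and independent of $(J_1,\dots,J_n)$. The sequence $f_k(x_k)$ is a martingale for the filtration generated by $(x_0,J_1,\dots,J_k)$. The sequence $g_k(x_k)$ is a reverse martingale for the filtration generated by $(x_n,J_n,\dots,J_{k+1})$. Put
\[
f^*\coloneqq\max_kf_k(x_k),\qquad S^2\coloneqq\sum_k|g_{k-1}(x_{k-1})-g_k(x_k)|^2.
\]
The inequalities of Doob and Burkholder \cite{Bur} give $\|f^*\|_{p'}\lesssim1$ and $\|S\|_p\lesssim1$. For both pairs $(\rho,\nu)$ we have $\rho\ge2$ and $\rho/p+\nu/p'=1$. Thus \eqref{eq:V} and H\"older's inequality imply
\[
\sum_kV_k\lesssim\EE\big[S^\rho(f^*)^\nu\big]\lesssim1.\qedhere
\]
\end{proof}

Next we show that $g_k$ varies slowly under the transpositions close to $k$. Put $\eta\coloneqq(1-\gamma)/2\in(0,1/2]$ and
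\[
X_m^k\coloneqq(1-s_{k-m})g_k,\qquad W_k\coloneqq\sum_{m=1}^{\kappa_k-1}q^{\eta m}\int|X_m^k|^\rho f_k^\nu.
\]

\begin{lemma}\label{L:smooth}
We have $qL^{\rho-1}\sum_kW_k\lesssim_p\sum_kV_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:table},
\begin{align*}
X_m^k={}&\sum_{j<m-1}\pi_j\zeta_jD_jX_{m-1}^{k-1}+\sum_{j>m}\pi_j\zeta_jD_jX_m^{k-1}\\
&+(\pi_{m-1}\zeta_{m-1}-\pi_m\zeta_m)(D_{m-1}-D_m)g_{k-1}.
\end{align*}
The last coefficient has modulus $\pi_{m-1}|1-qe^{\ii\theta}|\le2\pi_{m-1}/L$. Jensen's inequality and $\pi_{m-1}=\pi_m/q$ give the pointwise bound
\begin{equation}\label{eq:rec}
\begin{split}
|X_m^k|^\rho\le{}&\sum_{j<m-1}\pi_jD_j|X_{m-1}^{k-1}|^\rho+\sum_{j>m}\pi_jD_j|X_m^{k-1}|^\rho\\
&+\frac{2^\rho\pi_m}{qL^\rho}|(D_m-D_{m-1})g_{k-1}|^\rho.
\end{split}
\end{equation}
Multiply by $q^{\eta m}f_k^\nu$, integrate, and sum over $m$. After a change of variables, the function $|X_m^{k-1}|^\rho$ is integrated against
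\[
q^{\eta m}\sum_j\pi_j\omega_j(D_j^{-1}f_k)^\nu,\qquad
\omega_j\coloneqq\begin{cases}q^\eta,&j<m,\\0,&j=m,\\1,&j>m.\end{cases}
\]
Let $\alpha\coloneqq\eta/(1-\nu)\le1/2$. Since $\pi_m\ge(1-q)q^m$ and $\sum_{j<m}\pi_j\ge1-q^m$, we have
\[
\sum_j\pi_j\omega_j^{1/(1-\nu)}\le1-(1-q)q^m-(1-q^\alpha)(1-q^m)\le q^\alpha.
\]
By H\"older's inequality the weight above is therefore at most $q^{\eta m}q^\eta f_{k-1}^\nu$. Consequently,
\[
W_k\le q^\eta W_{k-1}+\frac{2^\rho}{qL^\rho}V_k\qquad\text{if }\kappa_k\ge2,
\]
while $W_k=0$ if $\kappa_k=1$. We iterate this inside each block and use $\sum_{j<h}q^{\eta j}\lesssim L$, which follows from \eqref{eq:geo}.
\end{proof}

The next identity lets us use both lemmas at once. For $0\le i<j<\kappa$ and any function $u$ we have
\begin{equation}\label{eq:key}
\langle(D_j-D_i)u,f_k\rangle=\frac12\sum_{m=i+1}^j\big\langle(s_{k-m}-1)D_iu,\,(D_m-D_{m-1})D_j^{-1}f_k\big\rangle.
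\end{equation}
To see this, note that $D_m^{-1}s_{k-m}=D_{m-1}^{-1}$. Hence, by telescoping,
\[
D_j-D_i=\sum_{m=i+1}^jD_jD_m^{-1}(s_{k-m}-1)D_i.
\]
The function $Y=(s_{k-m}-1)D_iu$ satisfies $s_{k-m}Y=-Y$. Thus $\langle Y,D_mD_j^{-1}f_k\rangle=-\langle Y,D_{m-1}D_j^{-1}f_k\rangle$, and \eqref{eq:key} follows.

We shall also use the weights $\lambda_j\coloneqq\pi_j/(j+L_k)$. They satisfy $j\lambda_j\le\pi_j$ and $\sum_{j\ge l}\lambda_j\le\pi_l$. Since
\[
\|D_lD_j^{-1}F_k-F_k\|_2=\|D_j^{-1}F_k-D_l^{-1}F_k\|_2\le\varepsilon_j+\varepsilon_l,
\]
it follows that
\begin{equation}\label{eq:lambda}
\sum_{1\le m\le j<\kappa}\lambda_j\sum_{l\in\{m-1,m\}}\|D_lD_j^{-1}F_k-F_k\|_2^2\lesssim\Gamma_k.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:main}]
By the Leibniz rule,
\[
\langle\partial_\beta U_{\beta,\theta}\,g,f\rangle=\sum_k\langle(\partial_\beta A_k)g_{k-1},f_k\rangle.
\]

\smallskip\noindent{\bf 1) Reduction to differences.}
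We have $-\partial_\beta A_k=\sum_j\pi_j\psi_jD_j$, where
\[
\psi_j\coloneqq\zeta_j(j-a_k-\ii\theta\sigma_k^2).
\]
Lemma~\ref{L:mom} and $|\theta|L\le1$ give $|\psi_j|\lesssim j+L_k$. Put $\Psi_k\coloneqq\sum_j\pi_j\psi_j$. When we expand $\zeta_j$, the terms of order at most one in $\theta$ cancel, so
\[
|\Psi_k|\lesssim\theta^2\EE|J_k-a_k|^3+|\theta|^3\sigma_k^4\lesssim L\theta^2\sigma_k^2.
\]
Now write
\[
-\partial_\beta A_k=\Psi_k\sum_j\pi_jD_j+\sum_{i<j}\pi_i\pi_j(\psi_j-\psi_i)(D_j-D_i).
\]
The first term contributes $O(L\theta^2\sigma^2)$ after summation over $k$. By \eqref{eq:key}, the contribution of the second term for a given $k$ is at most a constant times
\begin{equation}\label{eq:Bk}
L\sum_{1\le m\le j<\kappa}\lambda_j\sum_{l\in\{m-1,m\}}\int\Theta_{j,m}\,|D_lD_j^{-1}f_k-f_k|,
\end{equation}
where
\[
\Theta_{j,m}\coloneqq\frac{(j+L_k)^2}{L}Z_m,\qquad Z_m\coloneqq\sum_{i<m}\pi_i|(s_{k-m}-1)D_ig_{k-1}|.
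\]

\smallskip\noindent{\bf 2) Separation of $f$ from $g$.}
In case (a), for $u,v\ge0$ and $\delta\coloneqq|u^{p'/2}-v^{p'/2}|$, the mean value theorem gives $|u-v|\lesssim v^{\gamma/2}\delta+\delta^{2/p'}$. By Young's inequality,
\[
\Theta|u-v|\lesssim\delta^2+\Theta^2v^\gamma+\Theta^p,\qquad\Theta\ge0.
\]
In case (b) we use $\Theta|u-v|\le|u-v|^2+\Theta^2$ instead. We apply this in \eqref{eq:Bk} with $v=f_k$ and recall \eqref{eq:lambda}. It follows that \eqref{eq:Bk} is at most a constant times $L\Gamma_k$ plus $L$ times the sum, over the two pairs $(\rho,\nu)$, of
\[
Q_k\coloneqq\sum_{1\le m\le j<\kappa}\lambda_j\int\Theta_{j,m}^\rho f_k^\nu.
\]

\smallskip\noindent{\bf 3) Estimate for $Q_k$.}
By \eqref{eq:tail} with $b=2\rho-1$,
\[
Q_k\lesssim L^{-\rho}L_k^{2\rho-1}\sum_{m=1}^{\kappa-1}q^{(m+1)/2}\int Z_m^\rho f_k^\nu.
\]
By \eqref{eq:table} and Jensen's inequality,
\[
Z_m^\rho\lesssim\pi_{m-1}^\rho|(D_m-D_{m-1})g_{k-1}|^\rho+\sum_{i<m-1}\pi_iD_i|X_{m-1}^{k-1}|^\rho.
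\]
For the first term we use $q^{(m+1)/2}\pi_{m-1}^\rho\le\pi_mL_k^{1-\rho}$. It contributes at most $(L_k/L)^\rho V_k\le V_k$.

The second term is present only for $m\ge2$. Here we use $q^{(m+1)/2}\le q\cdot q^{\eta(m-1)}$ and the inequality $\sum_i\pi_i(D_i^{-1}f_k)^\nu\le f_{k-1}^\nu$, which holds by concavity. This term contributes at most $qL^{\rho-1}W_{k-1}$.

Lemma~\ref{L:smooth} now gives $\sum_kQ_k\lesssim\sum_kV_k$, and Lemma~\ref{L:energy} finishes the proof.
\end{proof}

The same computations give substitutes for the usual multiplier bounds at high and at low frequencies.

\begin{proposition}\label{P:freq}
For all $\beta\ge0$ and all functions $g$ we have
\[
\cE(\cP_\beta g)\lesssim\tau^{-1}\|g\|_2^2,\qquad\|g-\cP_\beta g\|_2^2\lesssim\tau\,\cE(g).
\]
\end{proposition}

\begin{proof}
We keep the notation of case (b), with $\theta=0$. Let
\[
\cE_k\coloneqq\sum_{i\in I,\ i<k}\|(1-s_i)g_k\|_2^2.
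\]
Integrate \eqref{eq:rec} and sum over $m$. Each $\|X_m^{k-1}\|_2^2$ appears with coefficient $1-\pi_m\le1$. The transpositions from earlier blocks commute with the contraction $A_k$. Thus $\cE_k\le\cE_{k-1}+4\tau^{-1}V_k$, and Lemma~\ref{L:energy} gives the first bound.

For the second bound we write
\[
\langle g-\cP_\beta g,f\rangle=\sum_k\langle(1-A_k)g,f_k\rangle.
\]
Apply \eqref{eq:key} with $i=0$ and $u=g$, then the Cauchy--Schwarz inequality, \eqref{eq:lambda} and \eqref{eq:tail}. This yields
\begin{align*}
|\langle(1-A_k)g,f_k\rangle|^2&\lesssim\Gamma_k\sum_{1\le m\le j<\kappa}\pi_j(j+L_k)\|(1-s_{k-m})g\|_2^2\\
&\lesssim\Gamma_kL\sum_{m=1}^{\kappa-1}q^{(m+1)/2}\|(1-s_{k-m})g\|_2^2.
\end{align*}
We have $\sum_k\Gamma_k\lesssim1$ and $\sum_{m=1}^{h-1}q^{(m+1)/2}\lesssim qL$. The Cauchy--Schwarz inequality in $k$ therefore gives $|\langle g-\cP_\beta g,f\rangle|^2\lesssim qL^2\cE(g)$.
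\end{proof}

\section{Mallows averages -- proof of Theorem~\ref{T2}}\label{sec:mal}

Let $\Delta\coloneqq\sum_{i\in I}(1-s_i)$, so that $\cE(f)=2\|\Delta^{1/2}f\|_2^2$. The operators $H_t\coloneqq e^{-t\Delta}$ form a symmetric Markov semigroup. Stein's maximal theorem and Littlewood--Paley inequality \cite[Chapters III and IV]{St70} state that for $p\in(1,\infty)$ the functions
\[
H_*f\coloneqq\sup_{t>0}|H_tf|\qquad\text{and}\qquad\Big(\int_0^\infty t\,|\partial_tH_tf|^2\dd t\Big)^{1/2}
\]
have $L^p$ norms at most $C_p\|f\|_p$, where $C_p$ depends only on $p$. Put $\Phi_l\coloneqq H_{2^l}-H_{2^{l+1}}$. By the Cauchy--Schwarz inequality in $t$,
\begin{equation}\label{eq:LP}
\Big\|\Big(\sum_{l\in\ZZ}|\Phi_lf|^2\Big)^{1/2}\Big\|_p\lesssim_p\|f\|_p.
\end{equation}
Moreover, $\sum_l\Phi_lf=f-\int f$.

If $B_\beta$ is a smooth family of operators on a compact interval $\Omega$, then the fundamental theorem of calculus gives
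\begin{equation}\label{eq:sob}
\Big\|\sup_{\Omega}|B_\beta u|\Big\|_2^2\le\sup_\Omega\|B_\beta u\|_2^2+2|\Omega|\sup_\Omega\|B_\beta u\|_2\,\sup_\Omega\|\partial_\beta B_\beta u\|_2.
\end{equation}

Define
\[
T_jf\coloneqq\sup_{\beta\in\Omega_j}|(\cP_\beta-H_{2^j})f|,\qquad
\mathcal G_lf\coloneqq\Big(\sum_j|T_j\Phi_{j+l}f|^2\Big)^{1/2}.
\]

\begin{lemma}\label{L:T}
We have $\|T_jf\|_p\lesssim_p\|f\|_p$ for $p\in(1,\infty)$, and $\|\mathcal G_lf\|_2\lesssim2^{-|l|/4}\|f\|_2$.
\end{lemma}

\begin{proof}
The first bound follows by integrating $|\partial_\beta\cP_\beta f|$ over $\Omega_j$ and using Theorem~\ref{T1} and Lemma~\ref{L:int}.

Let $\beta\in\Omega_j$. Proposition~\ref{P:freq} and the self-adjointness of $\cP_\beta$ give $\|\cP_\beta\Delta^{1/2}\|_{2\to2}\lesssim2^{-j/2}$ and $\|(1-\cP_\beta)u\|_2\lesssim2^{j/2}\|\Delta^{1/2}u\|_2$. The same bounds hold for $H_{2^j}$. Hence, for $u$ of mean zero and either choice of sign,
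\[
\|(\cP_\beta-H_{2^j})u\|_2\lesssim\|(2^j\Delta)^{\pm1/2}u\|_2.
\]
Take $u=\Phi_{j+l}f$, with the plus sign if $l\ge0$ and the minus sign otherwise. The right-hand side is then $2^{-|l|/2}\|(2^{j+l}\Delta)^{\pm1/2}\Phi_{j+l}f\|_2$. Uniformly in $\lambda>0$ we have
\[
\sum_{m\in\ZZ}(2^m\lambda)^{\pm1}\big(e^{-2^m\lambda}-e^{-2^{m+1}\lambda}\big)^2\lesssim1.
\]
The spectral theorem for $\Delta$ therefore gives
\[
\sum_j\sup_{\beta\in\Omega_j}\|(\cP_\beta-H_{2^j})\Phi_{j+l}f\|_2^2\lesssim2^{-|l|}\|f\|_2^2.
\]
Now apply \eqref{eq:sob} on each $\Omega_j$, together with Theorem~\ref{T1}, the Cauchy--Schwarz inequality in $j$, and \eqref{eq:LP} with $p=2$. We get $\|\mathcal G_lf\|_2^2\lesssim2^{-|l|/2}\|f\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The case $p=\infty$ is trivial, so by interpolation we may assume that $p\in(1,2)$. Put $\cP_*f\coloneqq\sup_\beta|\cP_\beta f|$. Let $K\ge1$ be the norm of $\cP_*$ on $L^p(G)$. It is finite because $G$ is finite. The operators $\cP_\beta-H_{2^j}$ annihilate constants, so
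\begin{equation}\label{eq:split}
\cP_*f\le H_*f+\sum_{l\in\ZZ}\mathcal G_lf.
\end{equation}

Let $p_0\coloneqq(1+p)/2$ and consider the map $(u_j)_j\mapsto(T_ju_j)_j$. By Lemma~\ref{L:T} it has norm $O(1)$ on $L^{p_0}(\ell^{p_0})$. It has norm $O(K)$ on $L^p(\ell^\infty)$, since $T_ju_j\le\cP_*u+H_*u$ for $u\coloneqq\sup_j|u_j|$.

We restrict to finitely many $j$, linearize the suprema, and apply the Riesz--Thorin theorem for mixed norms \cite{BP}, with weight $p_0/2$ on the first space. This gives the bound $O(K^{1-p_0/2})=O(K^{1/2})$ on $L^{p_1}(\ell^2)$, for some $p_1\in(p_0,p)$ depending only on $p$. By \eqref{eq:LP},
\[
\|\mathcal G_lf\|_{p_1}\lesssim K^{1/2}\|f\|_{p_1}.
\]
Interpolating with the $L^2$ bound of Lemma~\ref{L:T}, we obtain $\|\mathcal G_lf\|_p\lesssim K^{1/2}2^{-c|l|}\|f\|_p$ with $c=c(p)>0$. Now \eqref{eq:split} gives $K\lesssim1+K^{1/2}$, and hence $K\lesssim1$.
\end{proof}

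\section{Spherical averages -- proof of Theorem~\ref{T3}}\label{sec:sph}

We need two estimates for $U_{\beta,\theta}$, one near the saddle point and one away from it.

\begin{lemma}\label{L:near}
If $|\theta|L\le1$, then
\[
\big\|U_{\beta,\theta}-e^{-\theta^2\sigma^2/2}\cP_\beta\big\|_{2\to2}\lesssim|\theta|L(1+\theta^2\sigma^2).
\]
\end{lemma}

\begin{proof}
We have $\partial_\beta\mu_\beta(w)=-(\ell(w)-a)\mu_\beta(w)$ and $\partial_\beta a=-\sigma^2$. These imply $\partial_\theta U_{\beta,\theta}=-\theta\sigma^2U_{\beta,\theta}-\ii\,\partial_\beta U_{\beta,\theta}$. Solving this equation, we obtain
\[
U_{\beta,\theta}-e^{-\theta^2\sigma^2/2}\cP_\beta=-\ii\int_0^\theta e^{(\varphi^2-\theta^2)\sigma^2/2}\,\partial_\beta U_{\beta,\varphi}\dd\varphi.
\]
The claim follows from Proposition~\ref{P:main}.
\end{proof}

\begin{lemma}\label{L:far}
There is an absolute constant $c>0$ such that for $|\theta|\le\pi/2$ we have
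\[
\|U_{\beta,\theta}\|_{2\to2}\lesssim\exp\big(-c(|\theta|\sigma)^{2/3}\big)+e^{-cN}.
\]
\end{lemma}

\begin{proof}
For nonempty $E\subseteq I$, the transpositions $s_i$ with $i\in E$ generate a subgroup $G^E$ of the form \eqref{eq:G}. Let $U^E$, $\sigma(E)$ and $L(E)$ be the corresponding objects, for the same $\beta$ and $\theta$. The norm of $U^E$ is the same on $L^2(G)$ as on $L^2(G^E)$, because it acts on each coset separately.

Every $w\in G$ is uniquely a product $vu$, where $u\in G^E$ and $v$ is the shortest element of $wG^E$, and then $\ell(w)=\ell(v)+\ell(u)$; see \cite[Proposition~2.4.4]{BB}. Thus $U_{\beta,\theta}$ is the product of a contraction and $U^E$. If $E_1,\dots,E_b\subseteq I$ are at mutual distances at least $2$, then the subgroups they generate form a direct product, and so
\begin{equation}\label{eq:prod}
\|U_{\beta,\theta}\|_{2\to2}\le\prod_{u=1}^b\|U^{E_u}\|_{2\to2}.
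\end{equation}
Let $\theta_1\in(0,1)$ be a small absolute constant, to be chosen below.

\smallskip\noindent{\bf 1) The range $\theta_1\le|\theta|\le\pi/2$.}
For a singleton $E$ we have
\[
\|U^E\|_{2\to2}=\max_\pm\frac{|1\pm qe^{\ii\theta}|}{1+q}\le e^{-c'q\theta^2}
\]
with an absolute $c'>0$. We can choose at least $|I|/2$ singletons in \eqref{eq:prod}. By \eqref{eq:N} this gives the bound $e^{-cN}$.

\smallskip\noindent{\bf 2) The range $0<|\theta|<\theta_1$.}
Go through $I$ in increasing order and put its elements into $E_1$ until $|\theta|\sigma(E_1)\ge1$. Then discard the next element of $I$, start $E_2$, and continue in the same way. This produces $b\ge0$ completed sets and a last, possibly empty, set $E_{b+1}$ with $|\theta|\sigma(E_{b+1})<1$.

By Lemma~\ref{L:mom}, adding one element to a set $E$ in this process increases $\sigma(E)^2$ by $O(1+\sigma(E)^2)$. Hence $1\le|\theta|\sigma(E_u)\lesssim1$ for $u\le b$, and \eqref{eq:poly} gives $|\theta|L(E_u)\lesssim|\theta|^{1/3}$. If $\theta_1$ is small enough, Lemma~\ref{L:near} for $G^{E_u}$ yields
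\[
\|U^{E_u}\|_{2\to2}\le e^{-1/2}+O(\theta_1^{1/3})\le2/3.
\]
By \eqref{eq:prod}, it remains to prove that $\theta^2\sigma^2\lesssim(b+1)^3$.

The blocks of $G$ that are not cut by any discarded element contribute at most $\sum_u\sigma(E_u)^2\lesssim(b+1)\theta^{-2}$ to $\sigma^2$. Consider a block cut by $m\ge1$ discarded elements. It splits into $m+1$ intervals, each of which is a singleton or a block of some $G^{E_u}$. The largest of their sizes, say $M$, therefore satisfies $qM[M]_q^2\lesssim\theta^{-2}$. The whole block has size at most $(m+1)M$, and $[(m+1)M]_q\le(m+1)[M]_q$. So it contributes $O(m^3\theta^{-2})$. At most $b$ elements were discarded in total, and the required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
As before, we may assume that $p\in(1,2)$. If $w_0$ is the longest element of $G$, then $\cS_{R-r}f=\cS_r(w_0f)$. Since $\cS_0$ is the identity, it suffices to consider $1\le r\le R/2$.

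The mean $a$ decreases continuously from $R/2$ to $0$. Hence there is a unique $\beta=\beta(r)\ge0$ with $a=r$; this is the saddle point. Let $\Lambda$ be multiplication by $\sgn(x)=(-1)^{\ell(x)}$. For $\beta=\beta(r)$ we have $U_{\beta,\theta+\pi}=(-1)^r\Lambda U_{\beta,\theta}\Lambda$. Integration over a full period in $\theta$ selects the elements of length $r$, so
\begin{equation}\label{eq:cauchy}
2\pi\mu_\beta(\Sigma_r)\,\cS_r=K_r+(-1)^r\Lambda K_r\Lambda,\qquad K_r\coloneqq\int_{-\pi/2}^{\pi/2}U_{\beta,\theta}\dd\theta.
\end{equation}

Let $p_0\coloneqq(1+p)/2$. Define $\vartheta\in(0,1)$ by $1/p=(1-\vartheta)/p_0+\vartheta/2$, and put $\delta\coloneqq\vartheta/32$. Let $N^{\circ}\ge1$ be a large constant depending only on $p$.

If $\beta(r)\in\Omega_j$ and $N_j<N^\circ$, then $r=O(1)$ by \eqref{eq:poly}. Each $\cS_r$ is a contraction, so these radii are harmless.

Now fix $j$ with $N_j\ge N^\circ$, and let $\mathcal R_j$ be the set of radii $r$ with $\beta(r)\in\Omega_j$. Write $N_*\coloneqq N_j$, let $\sigma_*$ be a value of $\sigma$ on $\Omega_j$, and put $\theta_*\coloneqq N_*^\delta/\sigma_*$. On $\Omega_j$ we have $\theta_*L\lesssim N_*^{\delta-1/2}$, and so $\theta_*L\le1$ if $N^\circ$ is large. Set
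\[
B_{\beta,\theta}\coloneqq U_{\beta,\theta}-e^{-\theta^2\sigma^2/2}\cP_\beta.
\]
For $r\in\mathcal R_j$ and $\beta=\beta(r)$ we split $K_r=c_r\cP_\beta+K_r'+K_r''$, where
\begin{gather*}
c_r\coloneqq\int_{-\theta_*}^{\theta_*}e^{-\theta^2\sigma^2/2}\dd\theta\approx\frac1{\sigma_*},\\
K_r'\coloneqq\int_{-\theta_*}^{\theta_*}B_{\beta,\theta}\dd\theta,\qquad
K_r''\coloneqq\int_{\theta_*<|\theta|\le\pi/2}U_{\beta,\theta}\dd\theta.
\end{gather*}

\smallskip\noindent{\bf 1) Estimate for $K_r'$.}
Let $|\theta|\le\theta_*$ and $\beta\in\Omega_j$. Lemma~\ref{L:near}, Proposition~\ref{P:main} and \eqref{eq:der} give
\begin{equation}\label{eq:B}
\|B_{\beta,\theta}\|_{2\to2}\lesssim N_*^{3\delta-1/2},\qquad\|\partial_\beta B_{\beta,\theta}\|_{2\to2}\lesssim LN_*^{2\delta}.
\end{equation}
We apply \eqref{eq:sob} on $\Omega_j$ for each fixed $\theta$, and then integrate in $\theta$. This gives
\[
\Big\|\max_{r\in\mathcal R_j}\sigma_*|K_r'f|\Big\|_2\lesssim N_*^{4\delta-1/4}\|f\|_2.
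\]
On the other hand, $|B_{\beta,\theta}f|\le2\cP_*|f|$ pointwise. By Theorem~\ref{T2}, the same maximal operator therefore has norm $O(N_*^\delta)$ on $L^{p_0}(G)$. Since $4\delta-\vartheta/4=-\vartheta/8$, interpolation yields
\begin{equation}\label{eq:K1}
\Big\|\max_{r\in\mathcal R_j}\sigma_*|K_r'f|\Big\|_p\lesssim N_*^{-\vartheta/8}\|f\|_p.
\end{equation}

\smallskip\noindent{\bf 2) Estimate for $K_r''$.}
By Lemma~\ref{L:far}, we have $\|K_r''\|_{2\to2}\lesssim\exp(-cN_*^{2\delta/3})$ for some $c>0$. Trivially $\|K_r''\|_{1\to1}\le\pi$. Thus $\|K_r''\|_{p\to p}$ decays faster than any power of $N_*$. By \eqref{eq:poly} we have $\sigma_*\lesssim N_*^{3/2}$ and $|\mathcal R_j|\lesssim N_*^3$. Hence
\begin{equation}\label{eq:K2}
\sum_{r\in\mathcal R_j}\sigma_*\|K_r''f\|_p\lesssim N_*^{-1}\|f\|_p.
\end{equation}

\smallskip\noindent{\bf 3) The size of the sphere.}
The function $\sgn$ is an eigenfunction of $\cP_\beta$ with eigenvalue $\prod_k[\kappa_k]_{-q}/[\kappa_k]_q$. Since $0\le[\kappa]_{-q}\le1$, this eigenvalue lies between $0$ and $(1+q)^{-|I|}$, and the latter is at most $e^{-cN}$ by \eqref{eq:N}. Apply \eqref{eq:cauchy} to the constant function $1$, and use \eqref{eq:B} and the $L^2$ bound for $K_r''$. We find that
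\[
2\pi\mu_\beta(\Sigma_r)=c_r+O\big(N_*^{4\delta-1/2}/\sigma_*\big).
\]
If $N^\circ$ is large enough, this gives $\mu_\beta(\Sigma_r)\approx1/\sigma_*$.

\smallskip\noindent{\bf 4) Summation over the scales.}
By \eqref{eq:cauchy} and the previous step, for $r\in\mathcal R_j$ we have
\[
|\cS_rf|\lesssim\cP_*|f|+\sum_{u\in\{f,\Lambda f\}}\sigma_*\big(|K_r'u|+|K_r''u|\big).
\]
The first term does not depend on $j$ and is controlled by Theorem~\ref{T2}. For the other terms we use \eqref{eq:K1} and \eqref{eq:K2} and sum over $j$. Altogether,
\[
\Big\|\max_{1\le r\le R/2}|\cS_rf|\Big\|_p\lesssim\Big(1+\sum_{j:\,N_j\ge1}N_j^{-\vartheta/8}\Big)\|f\|_p\lesssim\|f\|_p,
\]
where the last inequality is Lemma~\ref{L:int}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} A. Benedek, R. Panzone, \emph{The spaces $L^P$, with mixed norm}, Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{BB} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

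\bibitem{Bou} J. Bourgain, \emph{On high dimensional maximal functions associated to convex bodies}, Amer. J. Math. \textbf{108} (1986), 1467--1476.

\bibitem{BMSW} J. Bourgain, M. Mirek, E. M. Stein, B. Wr\'obel, \emph{Dimension-free estimates for discrete Hardy--Littlewood averaging operators over the cubes in $\ZZ^d$}, Amer. J. Math. \textbf{141} (2019), 857--905.

\bibitem{Bur} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem{Car} A. Carbery, \emph{An almost-orthogonality principle with applications to maximal functions associated to convex bodies}, Bull. Amer. Math. Soc. \textbf{14} (1986), 269--273.

\bibitem{Gao} J. Gao, \emph{Quantum union bounds for sequential projective measurements}, Phys. Rev. A \textbf{92} (2015), 052331.

\bibitem{Gre} J. Greenblatt, \emph{Dimensionally exponential lower bounds on the $L^p$ norms of the spherical maximal operator for Cartesian powers of finite trees and related graphs}, arXiv:1509.02843.

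\bibitem{GKK} J. Greenblatt, A. Kolla, B. Krause, \emph{Dimension-free $L^p$-maximal inequalities in $\ZZ_{m+1}^N$}, arXiv:1406.7229.

\bibitem{HKS} A. W. Harrow, A. Kolla, L. J. Schulman, \emph{Dimension-free $L_2$ maximal inequality for spherical means in the hypercube}, Theory Comput. \textbf{10} (2014), 55--75.

\bibitem{HNW} M. Hormozi, J. Niksi\'nski, B. Wr\'obel, \emph{Dimension-free estimates for full discrete maximal functions associated with Euclidean balls and spheres}, arXiv:2609.10763.

\bibitem{JS} K. Jin, Q. Su, \emph{Full-radius dimension-free maximal inequalities for discrete Euclidean balls}, arXiv:2609.08433.

\bibitem{KNW} D. Kosz, J. Niksi\'nski, B. Wr\'obel, \emph{Uniform estimates for Delannoy numbers and dimension-free estimates for discrete maximal functions over cross-polytopes}, arXiv:2604.15844.

\bibitem{Kra} B. Krause, \emph{Dimension-free $L^p$-maximal inequalities for spherical means in the hypercube}, arXiv:1309.4466.

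\bibitem{Mal} C. L. Mallows, \emph{Non-null ranking models. I}, Biometrika \textbf{44} (1957), 114--130.

\bibitem{MSW} M. Mirek, T. Z. Szarek, B. Wr\'obel, \emph{Dimension-free estimates for discrete maximal functions over cubes in $\ZZ^d$}, arXiv:2609.24030.

\bibitem{Mul} D. M\"uller, \emph{A geometric bound for maximal functions associated to convex bodies}, Pacific J. Math. \textbf{142} (1990), 297--312.

\bibitem{NT} F. Nazarov, S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, St. Petersburg Math. J. \textbf{8} (1997), 721--824.

\bibitem{NW} J. Niksi\'nski, B. Wr\'obel, \emph{Dimension-free estimates for discrete maximal functions and lattice points in high-dimensional spheres and balls with small radii}, arXiv:2503.16952.

\bibitem{St70} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Annals of Mathematics Studies 63, Princeton University Press, 1970.

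\bibitem{St82} E. M. Stein, \emph{The development of square functions in the work of A. Zygmund}, Bull. Amer. Math. Soc. \textbf{7} (1982), 359--376.

\bibitem{Zag} D. Zagier, \emph{Realizability of a model in infinite statistics}, Comm. Math. Phys. \textbf{147} (1992), 199--210.

\end{thebibliography}

\end{document}
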